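# Power-of-d choices with memory at every load: global stability, sharp rates and a bounded maximum queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anselmi and Dufour proved that the fluid model of power-of-$d$ choices with memory is globally stable when buffers are finite and the load satisfies $\lambda<1-1/d$. They conjectured that both restrictions can be removed. We prove global stability for every $\lambda<1$, with finite or infinite buffers. Convergence is exponential except at an explicit sequence of loads, where we find the exact polynomial order. For the stationary $N$-server system, we show that no queue exceeds an explicit constant except with exponentially small probability. The empirical measure converges to the fixed point at every load, with error of exact order $N^{-1/2}$ away from threshold loads.

## 1. Model and results

There are $N$ servers with unit-rate exponential service and buffer size $I\le\infty$. Jobs arrive as a Poisson process of rate $\lambda N$, where $0<\lambda<1$. Server $n$ has queue length $Q_n$, and the dispatcher stores a value $M_n\ge Q_n$.

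At each arrival, the policy SQ$(d,N)$ samples $d\ge1$ servers uniformly with replacement and resets their $M_n$ to $Q_n$. It then sends the job to a uniformly chosen server with minimal $M_n$. That server moves from $(q,m)$ to $((q+1)\wedge I,(m+1)\wedge I)$. Let $X^N$ be the empirical measure of the pairs $(Q_n,M_n)$.

Put
$$\delta=\lambda d,\qquad r=\frac1{1+\delta},\qquad j=\left\lfloor\frac{-\log(1-\lambda)}{\log(1+\delta)}\right\rfloor,\qquad k=j+1,$$
so that $r^k<1-\lambda\le r^j$. As in [1], we assume $I\ge k$. Note that $j=0$ exactly when $\lambda<1-1/d$.

We call $\lambda$ a **threshold load** if $1-\lambda=r^j$. For $d=2$, the first two threshold loads are $1/2$ (with $j=1$) and $\sqrt3/2$ (with $j=2$).

### Previous results

For $I<\infty$, Anselmi and Dufour [1] proved three results:

- Limit points of $X^N$ solve a discontinuous differential equation, the fluid model.
- This equation has a unique fixed point $x^*$, supported on memory values $j$ and $k$.
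- If $\lambda<1-1/d$, every fluid solution converges exponentially to $x^*$.

They conjectured global stability for all $\lambda<1$, and an extension to $I=\infty$.

Van der Boor, Borst and van Leeuwaarden [2] found the corresponding fixed point when servers instead report at an arbitrary rate $\delta>0$. Hellemans, Kielanski and Van Houdt [3] studied non-exponential job sizes by the cavity method. The recent stationary limit theorems of You [4] concern heavy traffic and require exact priority for idle servers, which SQ$(d,N)$ lacks. I know of no earlier proof of global stability for $j\ge1$, or of convergence of the stationary laws of SQ$(d,N)$.

### New results

Fluid solutions are defined in Section 2. Constants $c,C>0$ may depend on the model parameters and may change from line to line.

**Theorem 1 (global stability).** For every $\lambda\in(0,1)$ and $k\le I\le\infty$, every fluid solution with finite initial mean queue length satisfies $\|x(t)-x^*\|_1\to0$.

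Suppose also that the initial queue length has a finite exponential moment, which is automatic if $I<\infty$.

**(a)** If $\lambda$ is not a threshold load, or if $j=1$, then $\|x(t)-x^*\|_1\le Ce^{-ct}$.

**(b)** If $\lambda$ is a threshold load and $j\ge2$, then $\|x(t)-x^*\|_1\le C(1+t)^{-1/(j-1)}$. This order is sharp: if $x_{0,0}(0)=1$, then $\|x(t)-x^*\|_1\ge ct^{-1/(j-1)}$ for all large $t$.

For $I<\infty$ the upper bounds are uniform over all solutions. For $I=\infty$ their constants may depend on $x(0)$.

Thus the stability conjecture holds, but the exponential rate of [1] does not extend to all loads. The proof works for every real $\delta>0$, so it also covers the fluid model of asynchronous exponential updates in [2].

**Theorem 2 (the stationary system).** For every $\lambda\in(0,1)$, $d\ge1$ and $k\le I\le\infty$, the $N$-server chain has a unique stationary law. Under this law:

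**(a)** $\mathbb P(\max_n M_n>k)\le Ce^{-cN}$. In particular, $\mathbb P(\max_nQ_n>k)\le Ce^{-cN}$. If $\lambda<1-1/d$, an arrival is sent to a busy server with probability at most $Ce^{-cN}$.

**(b)** $\mathbb E\|X^N-x^*\|_1\to0$.

**(c)** If $\lambda$ is not a threshold load, then $\mathbb P(\max_nQ_n=k)\to1$ and, for large $N$,
$$cN^{-1/2}\le\mathbb E\|X^N-x^*\|_1\le CN^{-1/2}.$$

Part (a) bounds all $N$ queues simultaneously, which a fluid limit cannot do. Without memory, the stationary maximum is $\log\log N/\log d+O(1)$ for $d\ge2$ [5].

**Proposition 3 (fluid limit, including $I=\infty$).** Suppose the deterministic initial states $X^N(0)$ converge in $\ell^1$. Then the sequence $X^N(\cdot)$ is tight for coordinatewise locally uniform convergence, and every weak limit is almost surely a fluid solution.

Together these results show that the limits $N\to\infty$ and $t\to\infty$ can be interchanged, for limiting initial states of finite mean. Uniqueness of transient fluid solutions is neither needed nor claimed.

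The proof has three parts. A monotone inequality for queue lengths alone removes memory values above $k$. An estimate on unobserved departures removes values below $j$. On the two remaining levels, a change of variables turns the dynamics into the backward equation of a killed Markov chain.

## 2. Drift identities

Let $x$ be a probability vector on the integer pairs $0\le q\le m\le I$. Write $Q,M$ for the coordinate functions and $D=M-Q$. Write $\langle f\rangle$ for the mean of $f$ under $x$, and $x[A]$ for the mass of $A$. A dot denotes summation over an index. Let $\mu=\min\{m:x_{\cdot,m}>0\}$.

In the $N$-server system we take $x=X^N$. Let $a_{q,m}$ be $\lambda$ times the probability that an arrival in the current state is assigned to a server whose state after sampling is $(q,m)$. Each server is sampled at rate
$$\delta_N=\lambda N\big(1-(1-1/N)^d\big)=\delta+O(1/N),\qquad \lambda\le\delta_N\le\delta.$$
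The generator $\mathcal L$ therefore satisfies the following identity, with $\delta_N$ in place of $\delta$:
$$
\begin{aligned}
\mathcal L\langle f\rangle={}&\langle f((Q-1)^+,M)-f\rangle+\delta\langle f(Q,Q)-f\rangle\\
&+\sum_{q,m}a_{q,m}\big[f((q+1)\wedge I,(m+1)\wedge I)-f(q,m)\big].
\end{aligned}\tag{1}
$$
The flow $a\ge0$ satisfies
$$\sum_{q,m} a_{q,m}=\lambda,\qquad a_{q,m}=0\ \ (m>\mu),\qquad a_{q,m}x_{\cdot,m}=a_{\cdot,m}x_{q,m}+O(1/N).\tag{2}$$
The second property holds because sampling only lowers memory values. The third holds because ties are broken uniformly and sampling changes at most $d$ servers.

A **fluid solution** is a path of probability vectors with absolutely continuous coordinates such that, for almost every $t$, (1) holds for all indicators of single states. Here $\mathcal L=d/dt$, and $a(t)\ge0$ satisfies (2) with no error term.

The coordinate equations are absolutely summable, so (1) extends to bounded $f$. If the initial mean queue length is finite, truncation extends it to $f=(Q-l)^+$. Differential relations below hold almost everywhere.

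Define
$$\Phi_l=\langle(l-M)^+\rangle,\qquad \Psi_l=\langle(l-Q)^+\rangle,\qquad T_l=\langle(Q-l)^+\rangle,$$
$$H_l=x[M>l],\qquad \rho_l=\sum_{m\ge l}a_{\cdot,m}.$$
Then $\Psi_l=l-T_0+T_l$ and $\Phi_l\rho_l=0$.

In a fluid solution, $\dot x_{q,m}=0$ almost everywhere on $\{x_{q,m}=0\}$. For $m<\mu$ this reads $a_{q,m}=a_{q-1,m-1}+\delta x[Q=m]\mathbf 1_{q=m}$. Consequently
$$
\begin{gathered}
a_{q,m}=\delta x[Q\le m]\mathbf 1_{q=m}\quad(m<\mu),\qquad
a_{q,\mu}=(\lambda-\delta\Psi_\mu)\frac{x_{q,\mu}}{x_{\cdot,\mu}},\\
\rho_l=(\lambda-\delta\Psi_l)\mathbf 1_{l\le\mu}.
\end{gathered}\tag{3}
$$

**Agreement with [1, Definition 1].** In the notation of [1], the drift there is (1) with $a_{0,0}=\lambda-\mathcal R_0$ and, for $m\ge1$,
$$a_{q,m}=\mathcal R_{m-1}\,x_{q,m}/x_{\cdot,m}+\mathcal G_m\mathbf 1_{q=m}\qquad(0/0=0).$$
This equals (3) when $\delta\Psi_\mu\le\lambda$. Otherwise, let $n<\mu$ be maximal with $\delta\Psi_n\le\lambda$. The drift of [1] is then positive at the vanishing coordinate $(n,n)$, which can happen only on a null set of times. So the two definitions agree.

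For $0\le i\le j$, put
$$y_i=r^i-x[D\ge i],\qquad Y_i=y_1+\dots+y_i,\qquad \sigma_i=r^i-(1-\lambda).$$
Thus $y_0=0$. Also $\sigma_i>0$, except that $\sigma_j=0$ at a threshold load.

For finite $l\le I$ and $1\le i\le j$, identity (1) gives
$$\mathcal L\Phi_l=\delta(\Psi_l-\Phi_l)-\lambda+\rho_l,\tag{4}$$
$$\mathcal LT_l\le T_{l+1}-T_l+\rho_l=-x[Q>l]+\rho_l,\tag{5}$$
$$\mathcal LH_l\le\delta(x[Q>l]-H_l)+\rho_l,\tag{6}$$
$$\mathcal Ly_i=y_{i-1}-(1+\delta)y_i+x_{0,i-1}+\omega_i,\qquad 0\le\omega_i\le\rho_k.\tag{7}$$
For (7), note that a service raises $D$ by one and a sample resets it to zero. An assignment changes $D$ only when $M=I$. Thus $\omega_i=a_{I-i,I}$, or $\omega_i=0$ if $I=\infty$.

Since $\Psi_l-\Phi_l\le\langle D\wedge l\rangle$ and $\delta\sum_{i=1}^lr^i=1-r^l$, we also have
$$\mathcal L\Phi_l\le-\sigma_l-\delta Y_l+\rho_l\qquad(l\le j),\tag{8}$$
with equality if $H_l=0$.

For finite $N$, (4)–(6) hold with $\delta_N$ in place of $\delta$, and (7)–(8) hold up to $O(1/N)$.

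## 3. Comparison and contraction

### 3.1 A comparison lemma

Call a bounded family of square matrices **contracting** if all off-diagonal entries are nonnegative and there are a vector $\gamma>0$ and a number $\kappa>0$ with $G\gamma\le-\kappa\gamma$ for every member $G$. Write $\|z\|=\max_i|z_i|/\gamma_i$.

**Lemma 4.** Let $G$ take values in a contracting family.

(i) If $\dot z\le G(t)z+f(t)$, then
$$\|z(t)^+\|\le e^{-\kappa(t-s)}\|z(s)^+\|+\int_s^te^{-\kappa(t-u)}\|f(u)\|\,du.$$

(ii) Let $z$ be a vector of functionals $\langle g_i\rangle$ with fixed bounded $g_i$. If $\mathcal Lz\le G(X^N)z+f(X^N)$, then in stationarity
$$\mathbb E\|z^+\|\le C\big(\mathbb E\|f\|+N^{-1/2}\big).$$

If the hypothesis is an equality, the same bounds hold with $z$ in place of $z^+$.

*Proof.* Let $n=\|z^+\|$. At almost every time with $n>0$, a maximizing index $i$ satisfies $\dot n=\dot z_i/\gamma_i$. Since $z\le n\gamma$ with equality at $i$, we have $(Gz)_i\le-\kappa n\gamma_i$. Hence $\dot n\le-\kappa n+\|f\|$, which proves (i).

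For (ii), let $\xi$ be the martingale part of $z$. Its jumps are $O(1/N)$ and occur at rate at most $2N$, so $\mathbb E\|\xi(t)\|\le CN^{-1/2}$ on $[0,1]$. Apply (i) on $[0,1]$ to $z-\xi$, with forcing $G\xi+f$. Take expectations and use that $z(0)$ and $z(1)$ have the same law.

For equalities, apply the result to both $z$ and $-z$. ∎

The matrix in (7) is contracting, with $\gamma=\mathbf 1$ and $\kappa=\delta$.

### 3.2 An upper barrier

For a sequence $T=(T_l)$, define
$$F_l(T)=T_{l+1}-T_l+\big(\lambda-\delta(l-T_0+T_l)\big)^+.$$
By (3) and (5), fluid solutions satisfy $\dot T_l\le F_l(T)$. The memory does not appear in this inequality.

Set
$$T_l^\circ=\sum_{i\ge l}\big(1-(1-\lambda)(1+\delta)^i\big)^+,\qquad \Delta_l=T_l-T_l^\circ.$$
This profile is the batch-filling equilibrium of Ying, Srikant and Kang [6]. It vanishes for $l\ge k$. For $l\le k$, summing a geometric series gives
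$$\lambda-\delta(l-T_0^\circ+T_l^\circ)=1-(1-\lambda)(1+\delta)^l.$$
The left side is negative for all $l\ge k$. Hence $F(T^\circ)=0$, and
$$F_l(T)\le\Delta_{l+1}-\Delta_l+\delta(\Delta_0-\Delta_l)^+.\tag{9}$$

Put $\eta=(1-\lambda)(1+\delta)^k-1>0$. Since $\Psi_l\ge l-T_0$, the same identity gives
$$\delta\Psi_k\ge\lambda+\eta-\delta\Delta_0,\qquad\text{and at a threshold load}\qquad\delta\Psi_j\ge\lambda-\delta\Delta_0.\tag{10}$$

Fix a finite $L\ge k$ and write $\Delta=(\Delta_l)_{l<L}$. Then (9) implies
$$(F_l(T))_{l<L}\le G\Delta+T_L\mathbf 1,\qquad (Gz)_l=z_{l+1}-z_l+\theta_l(z_0-z_l),\tag{11}$$
where $z_L=0$ and $\theta_l\in\{0,\delta\}$ depends on $T$. These matrices form a contracting family: the choice $\gamma_l=(1+\delta)^L-(1+\delta)^l$ gives $(G\gamma)_l\le-\delta$.

### 3.3 The fixed point

The fixed point is known [1, 2]. We give a short construction to record the properties we need.

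For $\nu\ge0$, consider a single server with $M\in\{j,k\}$. It completes jobs at rate 1, jumps from $(q,m)$ to $(q\vee j,q\vee j)$ at rate $\delta$, and jumps from $(q,j)$ to $(q+1,k)$ at rate $\nu$. Every state leads to $(j,j)$, so the stationary law $x$ is unique and continuous in $\nu$.

The balance equations give $x[D\ge i]=r^i$ for $i\le j$, and $x_{1,k}=\delta x_{0,k}$. Since $x_{0,j}+x_{1,k}+x_{0,k}=r^j$, it follows that
$$x[Q=0]=r^k+(1-r)x_{0,j}.$$
This equals $r^j$ at $\nu=0$. It tends to $r^k$ as $\nu\to\infty$, because $\nu x_{\cdot,j}\le\delta$. Choose $\nu^*$ so that it equals $1-\lambda$, and call the resulting law $x^*$.

Balance of jobs gives $\delta\Psi_j+\nu^*x^*_{\cdot,j}=\lambda$. By (3), $x^*$ is therefore a constant fluid solution. It satisfies $y=0$ and $x^*_{0,j}>0$. Away from threshold loads $\nu^*>0$, so $x^*_{k,k}=\nu^*x^*_{j,j}>0$.

### 3.4 Contraction on two levels

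Let
$$\mathcal E=\Phi_j+H_k+\rho_k+\sum_{i=1}^j|y_i|,$$
with $1/N$ added in the $N$-server system.

**Lemma 5.** There is a vector $Z$ of $j+2$ functionals $\langle g_i\rangle$, with bounded $g_i$, such that
$$\|x-x^*\|_1\le C(\|Z\|_\infty+\mathcal E).$$
Moreover, for each $\phi_0>0$, on the set $\{\Phi_k\ge\phi_0\}$ we have $\mathcal LZ=GZ+O(\mathcal E)$, with $G$ in a fixed contracting family.

*Proof.* Write $\approx$ for equality up to $O(\mathcal E)$. The mass outside levels $j$ and $k$ is at most $\mathcal E$. Set
$$B_i=x[M\le j,\ D\le i],\qquad B_{-1}=0,\qquad w=B_j,\qquad P_i=B_i^*/w^*,$$
where stars denote values at $x^*$. Since $x^*_{0,j}>0$, we have $P_i<1$ for $i<j$.

Note that $\Phi_k=\Phi_j+w$ and $\Phi_k\le kw$. So $\nu:=a_{\cdot,j}/w$ lies in $[0,k/\phi_0]$. By (2), $a_{q,j}\approx\nu x_{q,j}$ and $\rho_j\approx\nu w$.

If $j\ge1$, then $x[D=0]\approx1-r$, and so
$$\Psi_k-\Psi_j=x[Q\le j]\approx1-x_{k,k}\approx r+B_0.$$
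For $0\le i<j$, equations (1) and (4) now give
$$\mathcal LB_i\approx B_{i-1}-B_i+\delta(r+B_0-B_i)-\nu B_i,$$
$$\mathcal L\Phi_j\approx\delta(\Psi_k-r-B_0)-\lambda+\nu w.$$
Combining them,
$$
\begin{aligned}
\mathcal L(B_i+P_i\Phi_j)\approx{}&B_{i-1}-B_i+\delta\big[(1-P_i)(r+B_0)+P_i\Psi_k-B_i\big]\\
&-P_i\lambda+\nu(P_iw-B_i).
\end{aligned}\tag{12}
$$
The last term vanishes at $x^*$, whatever the value of $\nu$.

For every $j\ge0$, the following identity holds pointwise on levels $j$ and $k$:
$$k-Q=D\wedge j+\mathbf 1_{Q=0}+\mathbf 1_{M=j,\,D<j}.$$
Therefore
$$\Psi_k\approx(1-r^j)/\delta+x[Q=0]+B_{j-1}.\tag{13}$$
Also, by (1) and (4),
$$\mathcal L\Psi_k\approx1-\lambda-x[Q=0],\qquad\mathcal L\Phi_k\approx\delta(\Psi_k-\Phi_k)-\lambda.\tag{14}$$

Define $Z=(z_0,\dots,z_{j-1},u,v)$ by
$$z_i=B_i+P_i\Phi_j-B_i^*,\qquad u=\Psi_k-\Psi_k^*,\qquad v=\Phi_k-\Phi_k^*,$$
and put $z_{-1}=0$. Relations (12)–(14) are exact for the constant fluid solution $x^*$. Subtracting them, we obtain
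$$
\begin{aligned}
\mathcal Lz_i&\approx z_{i-1}-z_i+\delta\big[(1-P_i)z_0+P_iu-z_i\big]+\nu(P_iv-z_i),\\
\mathcal Lu&\approx z_{j-1}-u,\\
\mathcal Lv&\approx\delta(u-v).
\end{aligned}
$$

Write the matrix of this system as $G_0+\nu G_1$. Its off-diagonal entries are nonnegative. The matrix $G_0$ generates a Markov chain that is killed almost surely, because of the path
$$v\to u\to z_{j-1}\to\dots\to z_0\to\text{killed}.$$
Let $\tau$ be its vector of mean lifetimes, so that $G_0\tau=-\mathbf 1$. For $\gamma=\mathbf 1+\varepsilon\tau$ we get $G_0\gamma\le-\varepsilon\mathbf 1$. For small $\varepsilon>0$ we also have $P_i\gamma_v\le1\le\gamma_{z_i}$ for all $i<j$, so $G_1\gamma\le0$. The family is therefore contracting.

It remains to recover $x$ from $Z$, up to $O(\mathcal E)$, by affine formulas that are exact at $x^*$. First, $Z$ determines $B_0,\dots,B_j$, and $x_{j-i,j}\approx B_i-B_{i-1}$. Next, $x_{k-i,k}\approx r^i-r^{i+1}-x_{j-i,j}$ for $i<j$. Finally, (13) gives $x_{0,k}$, and normalization gives $x_{1,k}$. These formulas do not use the lower bound on $\Phi_k$. ∎

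## 4. Proof of Theorem 1

### Step 1: levels above $k$ disappear

Let $b=T_0(0)$. We claim that
$$\Delta_l(t)\le b\qquad\text{for all }l\text{ and }t.\tag{15}$$
The function $g=\sup_l(\Delta_l-b)^+$ is locally bounded and $g(0)=0$. By (9), $\dot\Delta_l\le(1+\delta)g$ whenever $\Delta_l>b$. Hence $g(t)\le(1+\delta)\int_0^tg$, and Gronwall's inequality gives $g=0$.

If $I<\infty$, take $L=I$, so that $T_L=0$.

If $I=\infty$, take an integer $L\ge b+k+\lambda/\delta$. By (15), $T_0\le b+k$. For $l\ge L$ we therefore have $\delta\Psi_l\ge\lambda$, and so $\dot T_l\le T_{l+1}-T_l$. Iterating the integrated form of this inequality gives
$$T_L(t)\le\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,T_{L+n}(0)\longrightarrow0.$$
Under the exponential moment assumption, $T_l(0)$ decays geometrically in $l$, so this convergence is exponential.

By (11) and Lemma 4, $\Delta_0^+$ and $T_k=\Delta_k$ tend to zero. By (4) and (10), eventually $\dot\Phi_k\ge\eta/2-\delta\Phi_k$. So for all large $t$,
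$$\Phi_k\ge\eta/(4\delta),\qquad\rho_k=0.\tag{16}$$
Now (6) gives $\dot H_k\le\delta(T_k-H_k)$, so $H_k\to0$. All these convergences are exponential under the exponential moment assumption.

### Step 2: levels below $j$ disappear

Apply Lemma 4 to $-y$ in (7). It gives $y_i(t)\ge-e^{-\delta t}$. It also shows that $y\ge0$ at all times if $y(0)\ge0$.

Suppose $l\le j$ and $\sigma_l>0$. By (8), for large $t$ we have $\dot\Phi_l\le-\sigma_l/2$ whenever $\Phi_l>0$. Hence $\Phi_l$ vanishes after a bounded time. Away from threshold loads, this applies to $l=j$.

At a threshold load, put $m=j-1$ and $\phi=\Phi_j$. For large $t$ we have $\Phi_m=0$, so $\phi=x_{\cdot,m}=x[M\le m]$ and $|\dot\phi|\le1+\delta$. When $\phi>0$, (3) gives
$$\dot x_{q,m}=x_{q+1,m}-\big(\mathbf 1_{q>0}+\delta+\rho_m/\phi\big)x_{q,m}\qquad(q<m).\tag{17}$$
For $q=m$ the same relation holds with "$\ge$" and $x_{m+1,m}=0$.

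Fix a large $t$ with $\phi(t)>0$, and let $h=\phi(t)/(2+2\delta)$. On $[t-h,t]$ we have $\phi\ge\phi(t)/2$, so the coefficient in parentheses in (17) is at most $2/h$. Integrating the triangular system gives
$$x_{0,m}(t)\ge e^{-2}\sum_{q=0}^m\frac{h^q}{q!}\,x_{q,m}(t-h)\ge c\,\phi(t)^j.$$
The final bound is trivial if $\phi(t)=0$.

By (8), $\dot\phi\le Ce^{-\delta t}$. Hence $\phi(s)^j\ge\phi(t)^j-Ce^{-\delta t}$ for $s\in[t-1,t]$. Integrating (7) with $i=j$ over this interval gives $y_j(t)\ge c\phi(t)^j-Ce^{-\delta t}$. Inserting this into (8), we get
$$\dot\phi\le-c\phi^j+Ce^{-\delta t}.$$
This also holds almost everywhere on $\{\phi=0\}$, where $\dot\phi=0$.

For $j=1$, it follows that $\phi$ decays exponentially. For $j\ge2$, the function $At^{-1/(j-1)}$ is a supersolution when $A$ is large, so $\phi=O(t^{-1/(j-1)})$.

### Step 3: convergence

The forcing in (7) is at most $\Phi_j+\rho_k$. Lemma 4 and Steps 1–2 therefore give $\mathcal E\to0$. Under the exponential moment assumption, they give the rates stated in the theorem.

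By (16), Lemma 5 applies for large $t$. Lemma 4 transfers the convergence and the rates to $Z$, and hence to $x-x^*$. If $I<\infty$, all initial quantities used above are bounded in terms of $I$, so the constants are uniform.

### Step 4: sharpness

Let $\lambda$ be a threshold load with $j\ge2$, and let $x_{0,0}(0)=1$. Keep the notation $m=j-1$ and $\phi=\Phi_j$.

By (15), $\Delta_0\le0$. Then (4) and (10) give $\dot\phi\ge-\delta\phi$, so $\phi\ge je^{-\delta t}>0$. Consequently $\rho_j=0$, and (6) gives $H_j=0$. Also $y\ge0$, since $y(0)\ge0$. Thus (8) is an equality, and
$$-\delta\phi\le\dot\phi=-\delta Y_j\le0.$$

For large $t$ we have $\Phi_m=0$, so (8) gives $\rho_m\ge\sigma_m>0$. Put $\beta_q=x_{q,m}/\phi^{j-q}$. Then $\beta_m\le1$, and (17) gives
$$\dot\beta_q\le\frac{\beta_{q+1}-(\sigma_m-j\delta\phi)\beta_q}{\phi}\qquad(q<m).$$
Since $\phi\to0$, downward induction on $q$ shows that every $\beta_q$ is bounded. Thus $x_{0,m}\le C\phi^j$.

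For $i<j$ and large $t$, equation (7) has no forcing. Hence
$$Y_{j-1}=O\big(t^je^{-(1+\delta)t}\big)=O\big(e^{-t/2}\phi\big).$$

Let $\psi=\phi-r\delta Y_j$, which lies in $[r\phi,\phi]$. Summing (7) over $i$ gives, for large $t$,
$$\dot\psi=-r\delta\,(Y_{j-1}+x_{0,m})\ge-C\big(e^{-t/2}\psi+\psi^j\big).$$
So $g=\psi^{1-j}$ satisfies $\dot g\le C(e^{-t/2}g+1)$, which implies $g=O(t)$. Therefore
$$\|x(t)-x^*\|_1\ge x_{\cdot,m}(t)=\phi(t)\ge ct^{-1/(j-1)}.\qquad∎$$

## 5. Proof of Theorem 2

Call a sequence of events **overwhelming** if their probabilities are at least $1-Ce^{-cN}$ for some $c,C>0$.

### Step 1: stability and a first bound

The server chosen for a job has a queue no longer than that of the first sampled server. So $V=\sum_n(Q_n^2+M_n-Q_n)$ satisfies
$$\mathcal LV\le3N-2(1-\lambda)\sum_nQ_n-\delta_N\sum_n(M_n-Q_n).$$
The state with every server at $(0,1)$ is reachable from every state. To reach it, empty all queues. Then, for each server in turn, sample only that server, give it the job, and complete the job. Foster's criterion now gives a unique stationary law, to which the chain converges.

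We compare with uniformly random routing to infinite buffers, using the standard coupling by ranks (see, for example, [7]). Denote the second system by primes, and start both empty. Rank the queues in each system in decreasing order. Use the same rank for potential services, and route the primed job to the rank of the first sampled server.

This coupling preserves $T_l\le T_l'$ for all $l$. To check this, it suffices to consider an $l$ with $T_l=T_l'$. The inequalities at $l\pm1$ then give
$$x[Q>l]\ge x'[Q>l],\qquad x[Q\ge l]\le x'[Q\ge l],$$
the second being trivial for $l=0$. So a service that lowers $T'_l$ also lowers $T_l$, and an arrival that raises $T_l$ also raises $T_l'$.

In stationarity, $NT_0$ is therefore stochastically dominated by a sum of $N$ independent geometric variables of mean $\lambda/(1-\lambda)$. By Chernoff's bound,
$$T_0\le1/(1-\lambda)\quad\text{is overwhelming}.\tag{18}$$
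From now on the process is stationary.

### Step 2: a short time interval

Formula (3) fails for finite $N$, and the next lemma replaces it. Let $NA_l(t)$ count the jobs assigned during $(0,t]$ to servers whose memory value after sampling is at least $l$. The compensator of $A_l$ is $\int_0^t\rho_l$.

**Lemma 6.** For each finite $l\le I$ there is $C_0$ such that, for every fixed $h\in(0,1)$, the following events are overwhelming:
$$\Phi_l(h)\ge(1-\delta h)\Phi_l(0)+h(\delta\Psi_l(0)-\lambda)-C_0h^2,\tag{19}$$
$$A_l(h)\le h(\lambda-\delta\Psi_l(0))^++C_0h^2,\tag{20}$$
$$T_l(h)\le T_l(0)+hF_l(T(0))+C_0h^2.\tag{21}$$

*Proof.* We may assume $N\ge h^{-2}$. The martingale parts of $\Phi_l$, $T_l$ and $A_l$ have jumps $O(1/N)$ at total rate at most $2N$. By the exponential martingale inequality, it is overwhelming that they stay within $h^2$ of zero on $[0,h]$. It is also overwhelming that at most $3Nh$ transitions occur.

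On these events, $\Phi_l$, $\Psi_l$, $T_l$ and $T_{l+1}$ vary by $O(h)$. By (4), for $0\le s\le t\le h$,
$$\Phi_l(t)-\Phi_l(s)=(t-s)\big(\delta\Psi_l(0)-\delta\Phi_l(s)-\lambda\big)+A_l(t)-A_l(s)+O(h^2).$$
Taking $s=0$ and $t=h$ gives (19).

If $A_l(h)>0$, take $s$ and $t$ to be the first and last jump times of $A_l$ in $(0,h]$. Then $\Phi_l(s)=\Phi_l(t)=0$ and $A_l(h)=A_l(t)-A_l(s)+1/N$. This gives (20).

Finally, (5) gives $T_l(h)-T_l(0)\le h(T_{l+1}(0)-T_l(0))+A_l(h)+O(h^2)$. Together with (20), this proves (21). ∎

**Lemma 7.** Let $l\le I$ be finite. Suppose $\delta\Psi_l\ge\lambda+\varepsilon$ is overwhelming for some $\varepsilon>0$. Then $\Phi_l\ge\phi_0$ is overwhelming for some $\phi_0>0$. Moreover, $\mathbb E\rho_l\le Ce^{-cN}$, and $\max_nM_n\le l$ is overwhelming.

*Proof.* For small $h$, (19) shows that $\Phi_l(h)\ge h\varepsilon/2$ is overwhelming. Stationarity gives the first claim. The second follows from $\rho_l\le\lambda\mathbf 1_{\Phi_l=0}$.

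The functionals $T_l$ and $H_l$ are integrable and have bounded jumps, so their stationary drifts have mean zero. By (5) and (6),
$$\mathbb E\,x[Q>l]\le\mathbb E\rho_l,\qquad\mathbb EH_l\le(1+1/\delta_N)\,\mathbb E\rho_l.$$
The last claim follows from $\mathbb P(\max_nM_n>l)\le N\,\mathbb EH_l$. ∎

### Step 3: proof of (a)

There is a finite $L$ with $k\le L\le I$ for which $T_L=0$ is overwhelming. If $I<\infty$, take $L=I$. Otherwise, use (18), the bound $\Psi_L\ge L-T_0$, and Lemma 7 with $L$ large.

For $h\le r$ and $G$ as in (11), the matrix $\mathrm{Id}+hG$ is nonnegative. By (11) and (21), it is therefore overwhelming that
$$\|\Delta(h)^+\|\le(1-\kappa h)\|\Delta(0)^+\|+C_1h^2,$$
where $C_1$ does not depend on $h$. Also, $\|\Delta(0)^+\|$ is bounded by a constant $C_2$ when $T_L(0)=0$.

By stationarity and a union bound, we may iterate this inequality any fixed number $n$ of times. So it is overwhelming that
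$$\|\Delta(nh)^+\|\le C_2(1-\kappa h)^n+C_1h/\kappa.$$
Choose $h$ small and then $n$ large. Using stationarity again,
$$\Delta_0\le\varepsilon\quad\text{is overwhelming for every }\varepsilon>0.\tag{22}$$

By (10), Lemma 7 now applies with $l=k$. This proves the bound on the maximum. If $j=0$, an arrival is sent to a busy server with probability at most $\mathbb E\rho_1/\lambda$, since Poisson arrivals see the stationary law. This completes (a).

### Step 4: proof of (c)

Apply Lemma 4(ii) to (7), first as an inequality for $-y$ and then as an equality. This gives
$$\mathbb E\|y^-\|\le CN^{-1/2},\qquad\mathbb E\|y\|\le C\big(\mathbb E\Phi_j+N^{-1/2}\big).$$
By Step 3, $\mathbb EH_k$, $\mathbb E\rho_k$ and $\mathbb P(\Phi_k<\phi_0)$ are exponentially small. Since $Z$ and $\mathcal LZ$ are bounded, the equation in Lemma 5 holds everywhere with error $O(\mathcal E+\mathbf 1_{\Phi_k<\phi_0})$. Lemmas 4(ii) and 5 then give, at every load,
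$$\mathbb E\|X^N-x^*\|_1\le C\big(\mathbb E\Phi_j+N^{-1/2}\big).\tag{23}$$

Next, $\mathcal L(\Phi_j^2)=2\Phi_j\mathcal L\Phi_j+O(1/N)$ and $\Phi_j\rho_j=0$. Taking expectations and using (8),
$$\sigma_j\,\mathbb E\Phi_j\le C\big(\mathbb E\|y^-\|+1/N\big)\le CN^{-1/2}.$$
Away from threshold loads $\sigma_j>0$, so this proves the upper bound in (c). Since $x^*_{k,k}>0$, it combines with (a) to give $\mathbb P(\max_nQ_n=k)\to1$.

For the lower bound, let
$$\xi=\Psi_k(1)-\Psi_k(0)-\int_0^1\mathcal L\Psi_k\,dt.$$
We have $\mathcal L\Psi_k=x[1\le Q\le k]-\lambda+O(\rho_k)$ and $x^*[1\le Q\le k]=\lambda$. Hence
$$\mathbb E|\xi|\le C\,\mathbb E\|X^N-x^*\|_1+Ce^{-cN}.$$
The process $\Psi_k$ jumps by $\pm1/N$ at a rate between $N(\lambda-\rho_k)$ and $2N$. So $\mathbb E\xi^2\ge c/N$ for large $N$, and the Burkholder–Davis–Gundy inequality gives $\mathbb E\xi^4\le C/N^2$. By Hölder's inequality,
$$\mathbb E|\xi|\ge\frac{(\mathbb E\xi^2)^{3/2}}{(\mathbb E\xi^4)^{1/2}}\ge cN^{-1/2}.$$
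This proves (c), and also (b) away from threshold loads.

### Step 5: proof of (b) at threshold loads

By (23), it suffices to show that $\mathbb E\Phi_j\to0$.

By (10), (20) and (22), the event $A_j(h)\le h\delta\varepsilon+C_0h^2$ is overwhelming. The variables $A_j(h)$ are bounded in $L^2$, and $\mathbb EA_j(h)=h\,\mathbb E\rho_j$. Since $h$ and $\varepsilon$ are arbitrary, $\mathbb E\rho_j\to0$.

Taking expectations in (7) and using induction on $i$ gives $\mathbb Ey_i\ge r\,\mathbb Ex_{0,i-1}-C/N$. Taking expectations in (8) gives $\delta\,\mathbb EY_j\le\mathbb E\rho_j+C/N$. Hence $\mathbb Ex_{0,m}\to0$ for every $m<j$.

For $q<m<j$, the product rule for $\mathcal L$, together with (1) and (2), gives
$$\mathcal L(x_{q,m}x_{\cdot,m})\ge x_{q+1,m}x_{\cdot,m}-Cx_{q,m}-C/N.$$
Thus $\mathbb Ex_{q+1,m}^2\le C\,\mathbb Ex_{q,m}+C/N$. Induction on $q$ shows that $\mathbb Ex_{q,m}\to0$ for all $q\le m<j$. Therefore $\mathbb E\Phi_j\to0$. ∎

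## 6. Proof of Proposition 3

By (1), each coordinate of $X^N$ is a uniformly Lipschitz process plus a martingale that vanishes uniformly on compact intervals, in probability. The processes $\int_0^ta_{q,m}$ are also uniformly Lipschitz. This gives joint tightness.

By Skorokhod's representation theorem, we may assume almost sure convergence along a subsequence. The coordinates converge locally uniformly to Lipschitz functions $x_{q,m}$. The flows converge weak-$*$ in $L^\infty$ on compact intervals to limits $a_{q,m}\ge0$ with $\sum a_{q,m}\le\lambda$.

No mass escapes when $I=\infty$. Indeed, (4) gives $\mathcal L\Phi_l\ge-\lambda$, and $\Phi_l$ involves only finitely many coordinates. So in the limit,
$$\sum_{q,m}x_{q,m}(t)\ge\frac{\Phi_l(t)}{l}\ge\frac{\Phi_l(0)-\lambda t}{l}\longrightarrow1\qquad(l\to\infty).$$
Hence $X^N(t)\to x(t)$ in $\ell^1$ for each $t$, and the integrated coordinate equations (1) pass to the limit.

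The third relation in (2) also passes to the limit, as does the identity
$$\Phi_l\Big(\lambda-\sum_{m<l}a_{\cdot,m}\Big)=0,$$
because every product in them has one locally uniformly convergent factor. Taking $l=\mu+1$ gives the first two relations in (2) for almost every $t$. So $x$ is a fluid solution. ∎
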